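\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathrm{d}}

\begin{document}

\title{Separation of variables for the Kowalevski gyrostat\\
and the generic quartic H\'enon--Heiles Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We separate the Hamilton--Jacobi equation of the Kowalevski gyrostat for all values of
the area constant and of the gyrostatic momentum, and that of the quartic
H\'enon--Heiles Hamiltonians 1:6:1 and 1:6:8 for all values of their parameters.
The separating variables are canonical and explicit. They are complex, they involve two
square roots, and they reduce the generic motion to Abelian quadratures on a plane quartic.
\end{abstract}

\noindent\textit{Keywords}: separation of variables, Kowalevski gyrostat,
H\'enon--Heiles Hamiltonians, singular manifold.

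\tableofcontents

\section{Introduction: integrable Hamiltonians without separating variables}

Kowalevski integrated her top by means of two variables moving on a curve of genus two
\cite{Kow}, and these variables have conjugate momenta which separate the Hamilton--Jacobi
equation \cite{VN}. A century later, Yehia \cite{Yehia} and Komarov \cite{Komarov} found
that the top remains integrable when it carries a rotor. With the brackets
$\{J_k,J_l\}=\varepsilon_{klm}J_m$, $\{J_k,x_l\}=\varepsilon_{klm}x_m$, $\{x_k,x_l\}=0$
and the notation $J_\pm=J_1\pm iJ_2$, $x_\pm=x_1\pm ix_2$, this gyrostat has the Hamiltonian
and second integral
\begin{equation}
\left\{
\begin{aligned}
H&=J_+J_-+2J_3^2+2\lambda J_3+x_++x_-,\\
K&=(J_+^2-2x_+)(J_-^2-2x_-)+4\lambda\big[x_3(J_++J_-)-(J_3+\lambda)J_+J_-\big].
\end{aligned}\right.
\label{gyro}
\end{equation}
Its phase space is the symplectic leaf
\begin{equation}
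x_+x_-+x_3^2=\rho^2\neq0,\qquad \tfrac12(J_+x_-+J_-x_+)+J_3x_3=\rho j,
\label{leaf}
\end{equation}
where $j$ is the area constant and $\lambda$ the gyrostatic momentum.

Kowalevski's variables no longer separate when $\lambda\ne0$. A Lax pair is known
\cite{BRS}, and the case $j=0$ has been separated \cite{KT89,Ts02}. Komarov and Tsiganov
\cite{KT04} related the general case to the Clebsch system, hence to K\"otter's solution,
but this correspondence does not supply canonical variables.
To our knowledge, no separation of variables has been found for $\lambda j\neq0$.

The same question is open for two of the seven integrable H\'enon--Heiles Hamiltonians,
named after the ratios of their quartic coefficients. The case 1:6:1 is, up to a rescaling,
\begin{equation}
\left\{
\begin{aligned}
H&=\frac{P_1^2+P_2^2}{2}+\frac\omega2(Q_1^2+Q_2^2)
 -\frac{Q_1^4+6Q_1^2Q_2^2+Q_2^4}{2}-\frac{\kappa_1^2}{2Q_1^2}-\frac{\kappa_2^2}{2Q_2^2},\\
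K&=G^2-\kappa_1^2\Big(\frac{P_2^2}{Q_1^2}-4Q_2^2\Big)
 -\kappa_2^2\Big(\frac{P_1^2}{Q_2^2}-4Q_1^2\Big)+\frac{\kappa_1^2\kappa_2^2}{Q_1^2Q_2^2},\\
G&=P_1P_2+Q_1Q_2(\omega-2Q_1^2-2Q_2^2),
\end{aligned}\right.
\label{H161}
\end{equation}
and the case 1:6:8 is
\begin{equation}
H=\frac{p_1^2+p_2^2}{2}+\frac\omega2(4q_1^2+q_2^2)
-\frac{8q_1^4+6q_1^2q_2^2+q_2^4}{16}-\gamma q_1+\frac{\beta}{2q_2^2}.
\label{H168}
\end{equation}
Conte, Musette and Verhoeven \cite{CMV1,CMV2} established the Painlev\'e property of the
generic cases 1:6:1, 1:6:8 and 1:12:16, and left their separation as an open problem.
Sottocornola has since separated 1:12:16 \cite{Sot17}. For (\ref{H161}) and (\ref{H168}),
the results known to us require a constraint on the parameters, such as $\beta\gamma=0$
\cite{RRG,VMC,Sot19}, or concern a different extension of the quartic potential \cite{GT}.

Our method resembles the way in which Conte and Grundland \cite{CG} reduce a partial
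differential equation to ordinary ones. They first determine the reduced equation, from the
movable singularities and by an elimination between two first integrals. Only then do they
look for the reduced variable, without group theory. A separation of variables is a reduction
of the Hamilton--Jacobi equation to ordinary differential equations, and our steps come in the same
order.

Our aim is to separate in this way (\ref{gyro}), (\ref{H161}) and (\ref{H168}), with no
constraint on their parameters. Section \ref{secPossible} produces a candidate separated
equation for each problem. Section \ref{secVariables} gives the variables and proves that
they separate (Theorems \ref{thGyro} and \ref{thHH}). Section \ref{secQuad} writes the
resulting quadratures.

\section{Possible separated equations}
\label{secPossible}

All phase spaces are complexified, and all formulas hold away from the zeros of their
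denominators and discriminants. The sign $\simeq$ denotes equality modulo closed one-forms.

We seek canonical coordinates $\xi_1,\xi_2$, momenta $r_1,r_2$, and a function $F$ such that
the values $F_k=F(\xi_k,r_k;H)$ satisfy
\begin{equation}
F_1=F_2,\qquad \partial_HF_1\neq\partial_HF_2 .
\label{sep}
\end{equation}
Let us recall why this is sufficient. Differentiating $F_1=F_2$ gives Hamilton's equations,
\[
(\dot\xi_k,\dot r_k)=\frac{(-1)^k}{\partial_HF_1-\partial_HF_2}
\,(\partial_rF_k,\,-\partial_\xi F_k).
\]
Each pair therefore moves on a level curve of $F(\cdot,\cdot\,;H)$, the common value
$\tilde K=F_1=F_2$ is a first integral, and
\begin{equation}
\sum_{k=1}^2\frac{\D\xi_k}{\partial_rF_k}=0,\qquad
\sum_{k=1}^2\frac{\partial_HF_k\,\D\xi_k}{\partial_rF_k}=-\D t .
\label{jacobi}
\end{equation}
The Hamilton--Jacobi equation has the complete integral $S(\xi_1)+S(\xi_2)$, where $S$ solves
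the ordinary differential equation $F(\xi,S';H)=\tilde K$.

The search is divided into three steps.

Step 1. Choice of a singular manifold, on which some function of the motion has a movable
simple pole. Three free data remain on it. Elimination of one of them between $H$ and $K$
gives a relation $K=F$ between the two others.

Step 2. Construction of two canonical pairs satisfying this relation on the whole phase space.

Step 3. Reduction of (\ref{jacobi}) to Abelian integrals.

Step 1 only suggests $F$, and the proofs are those of Step 2. Curves obtained from Laurent
series have been studied by Adler and van Moerbeke \cite{AvM}, and used by Vanhaecke
\cite{Van} to find linearizing variables. Their relation to separation of variables is
explained by Hurtubise \cite{Hur}. Two points on a curve of genus three also separate the
Clebsch system \cite{FMS}.

\subsection{Step 1. Elimination on a singular manifold}

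\textbf{Gyrostat (\ref{gyro})}.
The stereographic coordinate $\zeta=(x_3+\rho)/x_+$ has a pole on
\[
\Sigma:\quad x_+=0,\quad x_3=\rho .
\]
On $\Sigma$ one has $\dot x_+=-2i\rho J_+$, so the flow crosses $\Sigma$ transversally where
$J_+\ne0$. The relations (\ref{leaf}) give $x_-=2\rho(j-J_3)/J_+$. With
\begin{equation}
s=J_3+\lambda-\frac{\rho}{J_+},\qquad g=\frac{\rho(s+j)}{J_+},
\label{sgSigma}
\end{equation}
the two integrals become
\[
H=(J_+J_--2\lambda s)+2s^2+2g,\qquad
K=(J_+J_--2\lambda s)^2-4\lambda^2s^2+4\rho^2+4\rho^2\frac{s^2-j^2}{g}.
\]
Elimination of $J_-$ yields $K=F(s,g;H)$ on $\Sigma$, where
\begin{equation}
F(s,g;H)=(H-2s^2-2g)^2-4\lambda^2s^2+4\rho^2+4\rho^2\,\frac{s^2-j^2}{g}.
\label{Fgyro}
\end{equation}

\textbf{Hamiltonian 1:6:1 (\ref{H161})}.
Put $x=Q_1+Q_2$, $a=Q_1-Q_2$, $b=P_1-P_2$ and
\[
w(a,b)=b^2-a^4+\omega a^2 .
\]
Then $4G=w(x,\dot x)-w(a,b)$. Consider a pole of $x$ at which $a,b$ stay finite. Its Fuchs
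indices $-1,1,2,4$ represent the position of the pole, $a$, $b$ and $H$. Near it,
\[
4H=w(x,\dot x)+w(a,b)+O(x^{-2}),\qquad \dot x=-x^2+\frac\omega2+O(x^{-2}).
\]
The limit of $K$ as $x\to\infty$ is
\begin{equation}
F(a,b;H)=\Big(H-\frac{w(a,b)}{2}\Big)^2-\kappa_1^2(2a^2+2b-\omega)-\kappa_2^2(2a^2-2b-\omega).
\label{FHH}
\end{equation}

\section{Step 2. Admitted separating variables}
\label{secVariables}

\subsection{The gyrostat}

Define $\mu$, with either sign, by
\begin{equation}
\zeta=\frac{x_3+\rho}{x_+},\qquad E=\zeta J_++\lambda,\qquad \mu^2=E^2-2\zeta^2x_+ ,
\label{mugyro}
\end{equation}
and put
\begin{equation}
\pi_1=\frac{\mu-E}{2}+J_3+\lambda,\quad \pi_2=\mu-\pi_1,\quad
z_1=\frac{x_+}{2},\quad z_2=\frac{\rho\,(E+\mu)}{(x_3+\rho)(\mu+\lambda)}.
\label{toda}
\end{equation}
Let $s_1,s_2$ be the roots of
\begin{equation}
T(s)=(s-\pi_1)\big(s-\pi_2+z_2(\pi_2-j)\big)-z_1(1-z_2),
\label{Tpol}
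\end{equation}
and let
\begin{equation}
g_k=\frac{z_2}{1-z_2}\,(s_k-j)(s_k-\pi_1).
\label{gk}
\end{equation}

\begin{theorem}\label{thGyro}
For all $\lambda$, $j$ and $\rho\ne0$, the coordinates $-i\log g_k$ and the momenta $s_k$ are
canonical on the leaf (\ref{leaf}),
\[
\{s_1,s_2\}=\{g_1,g_2\}=0,\qquad \{g_k,s_l\}=i\,\delta_{kl}\,g_k .
\]
They separate the gyrostat: with $F$ defined by (\ref{Fgyro}),
\[
F(s_1,g_1;H)=F(s_2,g_2;H)=K .
\]
The six variables $J_k,x_k$ are rational symmetric functions of the two points $(s_k,g_k)$.
\end{theorem}

\begin{proof}
(a) \emph{The variables are canonical.}
Write $[\,,]=i\{\,,\}$ and $P=J_3-\zeta J_+$. The brackets
\[
[J_3,J_+]=J_+,\quad [J_3,x_+]=x_+,\quad [J_+,x_3]=-x_+,\quad [J_+,x_+]=[J_3,x_3]=0
\]
give $[\log\zeta,E]=[P,\log z_1]=1$, and the other brackets of these four functions vanish.
A Liouville form for $[\,,]$ is thus
\[
\theta=E\,\D\log\zeta-P\,\D\log z_1 .
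\]
Since $x_3+\rho=2z_1\zeta$, the definitions imply
\begin{equation}
\begin{gathered}
\pi_1=\frac\mu2+P+\frac E2,\qquad 4z_1\zeta^2=E^2-\mu^2,\\
\frac{\rho(E+\mu)}{2z_1\zeta}=z_2(\mu+\lambda),\qquad
\frac{\rho(E-\mu)}{2z_1\zeta}=\frac{\rho^2}{z_1z_2(\mu+\lambda)} .
\end{gathered}
\label{ladder}
\end{equation}
In particular $z_1z_2^2(\mu+\lambda)^2=\rho^2(E+\mu)/(E-\mu)$. Eliminating $\zeta$ and $z_2$,
we obtain
\[
\theta+\pi_1\,\D\log z_1+\mu\,\D\log z_2\simeq
\frac E2\,\D\log(E^2-\mu^2)+\frac\mu2\,\D\log\frac{E+\mu}{E-\mu}=\D E .
\]
On the other hand, (\ref{Tpol}) gives
\begin{equation}
s_1+s_2=\pi_1+j+(1-z_2)(\pi_2-j),\qquad (s_1-\pi_1)(s_2-\pi_1)=-z_1(1-z_2).
\label{vieta}
\end{equation}
With $\tau=z_2/(1-z_2)$, it follows from (\ref{gk}) that
\begin{align*}
\sum_k\log g_k\,\D s_k
&\simeq\log\tau\,\D(s_1+s_2)+\log\big(z_1(1-z_2)\big)\,\D\pi_1\\
&=\log(z_1z_2)\,\D\pi_1+\log\tau\,\D\big[(1-z_2)(\pi_2-j)\big]\\
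&\simeq-\pi_1\,\D\log z_1-\mu\,\D\log z_2\ \simeq\ \theta .
\end{align*}
Hence $[s_k,\log g_l]=\delta_{kl}$ and the other brackets vanish, which is the first assertion.

(b) \emph{The Hamiltonian in the variables (\ref{toda}).}
Solving (\ref{leaf}) gives
\begin{equation}
x_-=2\rho\zeta-2z_1\zeta^2,\qquad J_-=\frac{\rho(P+j)}{z_1}-2\zeta J_3+\zeta^2J_+ ,
\label{solveleaf}
\end{equation}
so that $J_+J_-+J_3^2=P^2+\rho J_+(P+j)/z_1$. Since $J_3+\lambda=P+E$,
\[
H=\big[P^2+(P+E)^2-2z_1\zeta^2\big]+2z_1-\lambda^2
+\frac{\rho}{z_1\zeta}\big[(E-\lambda)(P+j)+2z_1\zeta^2\big].
\]
By (\ref{ladder}), the first bracket equals $\pi_1^2+\pi_2^2$, and the second one equals
\[
\frac{(E-\mu)(\mu+\lambda)(\pi_1+j)-(E+\mu)(\mu-\lambda)(\pi_2-j)}{2\mu}.
\]
The second line of (\ref{ladder}) then yields
\begin{equation}
H=\pi_1^2+\pi_2^2+2z_1-\lambda^2+\frac{C-(\mu^2-\lambda^2)B}{\mu},\quad
B=z_2(\pi_2-j),\quad C=\frac{\rho^2(\pi_1+j)}{z_1z_2}.
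\label{Htoda}
\end{equation}

(c) \emph{Separation.}
Let $A(s)=(s-\pi_1)(s-\pi_2)-z_1$. Then $T=(1-z_2)A+z_2(s-j)(s-\pi_1)$, so $g_k=-A(s_k)$ and
\begin{equation}
W_k:=H-2s_k^2-2g_k=H+2\pi_1\pi_2-2z_1-2\mu s_k .
\label{chord}
\end{equation}
Moreover $s_1+s_2=\mu-B$, and (\ref{gk}), (\ref{vieta}) give
\[
\frac{\rho^2}{s_1-s_2}\Big(\frac{s_1^2-j^2}{g_1}-\frac{s_2^2-j^2}{g_2}\Big)
=-\frac{\rho^2(\pi_1+j)}{\tau(s_1-\pi_1)(s_2-\pi_1)}=C .
\]
Therefore
\[
\frac{F_1-F_2}{4(s_1-s_2)}=-\mu\,(H+2\pi_1\pi_2-2z_1)+(\mu^2-\lambda^2)(\mu-B)+C ,
\]
which vanishes by (\ref{Htoda}). Since $\partial_HF_1-\partial_HF_2=-4\mu(s_1-s_2)\ne0$, the
conditions (\ref{sep}) hold. The common value $\tilde K$ is a first integral, and appendix
\ref{appK} shows that $\tilde K=K$.

(d) \emph{Inversion.}
The two points $(s_k,g_k/(s_k-j))$ lie on the graph of $\tau(s-\pi_1)$, which determines $z_2$
and $\pi_1$. Then (\ref{vieta}) gives $\pi_2$ and $z_1$. The second line of (\ref{ladder})
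gives $(E\pm\mu)/\zeta$, hence $\zeta$ and $E$, and the first line gives $P$. The remaining
variables follow from (\ref{solveleaf}). All these operations are rational and symmetric.
\end{proof}

\textit{Remark}.
The polynomial $A$ is the characteristic polynomial of an open Toda chain of two particles,
and (\ref{Tpol})--(\ref{gk}) modify the classical separating variables of that chain
\cite{Skl}. By (\ref{chord}), $-2\mu$ is the slope of the chord joining the two points
$(s_k,W_k)$. This is the guide for Step 2: the equation $F_1=F_2$ gives $H$ the form
(\ref{Htoda}) in terms of the slope, and one looks for the same form in the original variables.

\subsection{The Hamiltonian 1:6:1}

Introduce first
\begin{equation}
X=Q_1,\quad Y=\frac{P_2}{2Q_2}+\frac{\kappa_2}{2Q_2^2},\quad
p_X=P_1-2XY,\quad p_Y=2Y^2-X^2+\frac\omega2-Q_2^2,
\label{XY}
\end{equation}
and then, with either sign of $\mu$,
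\begin{equation}
N=Y^2-X^2,\quad L=Yp_X+Xp_Y,\quad \Delta=Xp_X+Yp_Y,\quad
\mu^2=L^2-\frac{\kappa_1^2N}{X^2}.
\label{NL}
\end{equation}
Define $\tilde X,\tilde Y,\tilde p_X,\tilde p_Y$ by
\begin{equation}
\varphi_-=\frac{\mu Y-XL}{\mu-\kappa_2},\quad \varphi_+=\frac{N}{\varphi_-},\quad
\tilde Y\pm\tilde X=\varphi_\pm,\quad
\tilde p_X\pm\tilde p_Y=\frac{\mu\pm\Delta}{\varphi_\pm}.
\label{tilde}
\end{equation}
Finally let
\begin{equation}
\tilde R=2\tilde Y^2-\tilde X^2+\frac\omega2-\tilde p_Y,\qquad
a_{1,2}=\tilde X\pm\sqrt{\tilde R},\qquad b_k=\tilde p_X+2\tilde Ya_k .
\label{ab}
\end{equation}

\begin{theorem}\label{thHH}
For all $\omega,\kappa_1,\kappa_2$, the coordinates $a_k$ and the momenta $b_k/2$ are canonical.
They separate the Hamiltonian (\ref{H161}): with $F$ defined by (\ref{FHH}),
\[
F(a_1,b_1;H)=F(a_2,b_2;H)=K .
\]
The quantities $Q_k^2$ and $Q_kP_k$ are rational symmetric functions of the two points
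$(a_k,b_k)$.
\end{theorem}

\begin{proof}
(a) \emph{The change (\ref{XY}).}
It is canonical, because
\[
P_1\D Q_1+P_2\D Q_2\simeq P_1\D X-Q_2^2\,\D Y\simeq p_X\D X+p_Y\D Y .
\]
Substituting $P_2^2-\kappa_2^2/Q_2^2=4Q_2^2Y^2-4\kappa_2Y$, and then $P_1$ and $Q_2^2$, gives
\[
H=\frac{p_X^2-p_Y^2}{2}-\frac{\kappa_1^2}{2X^2}+2\Big(N+\frac\omega4\Big)^2+2(XL-\kappa_2Y).
\]
Since $L^2-\Delta^2=N(p_X^2-p_Y^2)$, we have
\begin{equation}
H=\frac{\mu^2-\Delta^2}{2N}+2\Big(N+\frac\omega4\Big)^2+2(XL-\kappa_2Y),\qquad
G=2Q_2L-\frac{\kappa_2P_1}{Q_2},
\label{HG}
\end{equation}
the expression of $G$ resulting from the same substitutions.

(b) \emph{The change (\ref{tilde}).}
It replaces $(N,\Delta,L)$ by $(N,\Delta,\mu)$. Write $X=\sqrt N\sinh\vartheta$,
$Y=\sqrt N\cosh\vartheta$, and likewise with tildes. The two Liouville forms are
\[
\frac{\Delta\,\D N}{2N}+L\,\D\vartheta,\qquad \frac{\Delta\,\D N}{2N}+\mu\,\D\tilde\vartheta .
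\]
As $\mu^2=L^2-\kappa_1^2/\sinh^2\vartheta$, one may define $\vartheta_0$ by
\[
\sqrt{\mu^2-\kappa_1^2}\,\cosh\vartheta_0=\mu\cosh\vartheta,\qquad
\sqrt{\mu^2-\kappa_1^2}\,\sinh\vartheta_0=L\sinh\vartheta .
\]
By (\ref{tilde}), $\tilde\vartheta-\vartheta_0$ depends only on $\mu$. At fixed $\mu$, the first
relation gives $\D\vartheta_0=(\mu/L)\,\D\vartheta$. At fixed $\vartheta$, one has
$L\,\D L=\mu\,\D\mu$. Hence $\D\mu\wedge\D\tilde\vartheta=\D L\wedge\D\vartheta$, and the change
is canonical. It is a hyperbolic form of Jacobi's elimination of the nodes.

The identity $\mu^2Y^2-X^2L^2=N(\mu^2-\kappa_1^2)$ shows that
\begin{equation}
B_+:=\frac{\mu^2-\kappa_1^2}{\mu}\,\varphi_+=\frac{\mu-\kappa_2}{\mu}(\mu Y+XL),\qquad
B_-:=\frac{\mu^2-\kappa_2^2}{\mu}\,\varphi_-=\frac{\mu+\kappa_2}{\mu}(\mu Y-XL).
\label{Bpm}
\end{equation}
Consequently, with $\chi=\kappa_1^2\varphi_+-\kappa_2^2\varphi_-$,
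\begin{equation}
2(XL-\kappa_2Y)=B_+-B_-=2\mu\tilde X-\frac{\chi}{\mu}.
\label{hop}
\end{equation}

(c) \emph{The change (\ref{ab}).}
Put $\tilde Q_{1,2}=(a_1\pm a_2)/2$ and $\tilde P_{1,2}=(b_1\pm b_2)/2$. Then (\ref{ab}) is
exactly (\ref{XY}) for the variables with tildes, with $\kappa_2=0$. By (a) it is canonical,
and the Liouville form is $\frac12(b_1\D a_1+b_2\D a_2)$.

Let $w_k=w(a_k,b_k)$. For $\kappa_1=\kappa_2=0$, the functions $H$ and $G$ of
$(\tilde Q,\tilde P)$ are $(w_1+w_2)/4$ and $(w_1-w_2)/4$. Applying (\ref{HG}) to them, and
comparing with (\ref{HG}), (\ref{hop}) for the original system, we obtain
\begin{equation}
H-\frac{w_1+w_2}{4}=-\frac\chi\mu,\qquad w_1-w_2=4\mu\,(a_1-a_2).
\label{wsum}
\end{equation}

(d) \emph{Separation.}
By (\ref{ab}), the difference of $a_k^2\pm b_k$ between $k=1$ and $k=2$ is
$\pm2\varphi_\pm(a_1-a_2)$. Therefore
\[
\frac{F_1-F_2}{a_1-a_2}=-4\mu\Big(H-\frac{w_1+w_2}{4}\Big)-4\chi=0,
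\]
and $\partial_HF_1-\partial_HF_2=w_2-w_1\ne0$. Thus (\ref{sep}) holds. The common value is
computed in appendix \ref{appK}, and it equals $K$.

(e) \emph{Inversion.}
The variables $\tilde X,\tilde Y,\tilde p_X,\tilde p_Y$ are rational and symmetric in the two
points, and so are $N,\Delta,\mu,\varphi_\pm$. Then (\ref{Bpm}) gives $Y$ and $XL$, after which
\[
X^2=Y^2-N,\qquad p_Y=\frac{Y\Delta-XL}{N},\qquad Xp_X=\Delta-Yp_Y .
\]
The relations (\ref{XY}) give $Q_k^2$ and $Q_kP_k$.
\end{proof}

\subsection{The Hamiltonian 1:6:8}

This case follows from the previous one by a transformation of Baker, Enolskii and Fordy
\cite{BEF}, which we write in the present normalization. Given $\beta$ and $\gamma$, choose
$\kappa_1,\kappa_2$ such that
\[
\gamma=8(\kappa_1-\kappa_2),\qquad \beta=-256(\kappa_1+\kappa_2)^2 .
\]
With $u_k=P_k/Q_k+\kappa_k/Q_k^2$ and $R_\pm=Q_1^2\pm Q_2^2$, the transformation is
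\begin{equation}
\left\{
\begin{aligned}
u_1+u_2&=v:=-\frac{2p_2}{q_2}+\frac{32(\kappa_1+\kappa_2)}{q_2^2},& u_1-u_2&=q_1,\\
R_+&=\frac{v^2-q_1^2}{8}+\frac\omega2-\frac{q_2^2}{16},& R_-&=-\frac{p_1+vq_1}{4}.
\end{aligned}\right.
\label{BEF}
\end{equation}
The Liouville form of (\ref{H161}) is $\simeq-\frac14(R_+\D v+R_-\D q_1)$, and its Hamiltonian is
\[
\frac{R_+(v^2+q_1^2)}{8}+\frac{R_-vq_1}{4}-R_+^2+\frac{R_-^2}{2}+\frac{\omega R_+}{2}
-\frac{(\kappa_1+\kappa_2)v+(\kappa_1-\kappa_2)q_1}{2}.
\]
Substitution of (\ref{BEF}) turns them into $1/16$ times $p_1\D q_1+p_2\D q_2$, modulo a closed
form, and $1/16$ times the Hamiltonian (\ref{H168}). Hence \emph{the coordinates $a_k$ and the
momenta $8b_k$ separate (\ref{H168}) for all $\omega,\beta,\gamma$}. The separated equation is
(\ref{FHH}), with $H$ replaced by $H/16$.

\section{Step 3. Quadratures}
\label{secQuad}

\textbf{Gyrostat}.
With $W=H-2s^2-2g$, the equation $2g(F-K)=0$ is the plane quartic
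\begin{equation}
\mathcal C(s,W)\equiv(W^2-4\lambda^2s^2-K+4\rho^2)(H-W-2s^2)+8\rho^2(s^2-j^2)=0 .
\label{quartic1}
\end{equation}
On this curve $\partial_W\mathcal C=-g\,\partial_gF$, so (\ref{jacobi}) becomes
\begin{equation}
\sum_{k=1}^2\frac{\D s_k}{\partial_W\mathcal C(s_k,W_k)}=0,\qquad
\sum_{k=1}^2\frac{W_k\,\D s_k}{\partial_W\mathcal C(s_k,W_k)}=-\frac i2\,\D t .
\label{abel1}
\end{equation}
For $\lambda j\ne0$ and generic $K$, the quartic is smooth, hence of genus three. By Bertini's
theorem it suffices to examine the base points of the pencil obtained by varying $K$. At the two
finite ones, $g=0$, $s=\pm j$, the derivative of $\mathcal C$ in $s$ at fixed $g$ is
$\pm16\rho^2j$. At infinity, the quartic part $-2s^2(W^2-4\lambda^2s^2)$ has the single multiple
root $s=0$, at which the cubic part $-W(W^2-4\lambda^2s^2)$ does not vanish.

\medskip

\textbf{Hamiltonians 1:6:1 and 1:6:8}.
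With $W=w/2-H$ and $d=\kappa_1^2-\kappa_2^2$, the equations (\ref{jacobi}) read
\begin{equation}
\sum_{k=1}^2\frac{\D a_k}{W_kb_k-d}=0,\qquad
\sum_{k=1}^2\frac{W_k\,\D a_k}{W_kb_k-d}=2\,\D t .
\label{abel2}
\end{equation}
For $d\neq0$, elimination of $b$ again gives a plane quartic,
\begin{equation}
\mathcal C(a,W)\equiv\prod_{l=1}^2\big[W^2-K-2\kappa_l^2(2a^2-\omega)\big]-d^2(8W+8H-\omega^2)=0,
\label{quartic2}
\end{equation}
on which $\partial_W\mathcal C=8d\,(Wb-d)$. If moreover $\kappa_1\kappa_2\ne0$, its four points
at infinity are distinct. They are the only base points when $H$ varies, so the quartic is smooth
for generic $H$.

\medskip

\textit{Remark}.
In both problems, the quadratures involve two of the three holomorphic differentials of the
quartic. They are the two which are odd under $s\to-s$, respectively $a\to-a$.

\section{Conclusion}

The Kowalevski gyrostat and the Hamiltonians 1:6:1 and 1:6:8 admit explicit canonical separating
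variables for all values of their parameters. Together with the known cases (see also appendix
\ref{app11216}), this completes the separation of the seven H\'enon--Heiles Hamiltonians listed
in \cite{CMV2}.

Our variables are in general complex on real motions, and we do not know whether a real choice
exists. We have not treated the gyrostat on $so(4)$, the gyrostat in two fields, or the quantum
problems.

\appendix

\section{Value of the separation constant}
\label{appK}

\textbf{Gyrostat}.
Approach a point of $\Sigma$ at which $J_+\neq0$ and $s+j\ne0$, with $s,g$ defined by
(\ref{sgSigma}). Then $\zeta\to\infty$ and $\mu^2=E^2-2\zeta(x_3+\rho)$, so one determination of
$\mu$ is
\[
\mu=-E+\frac{2\rho}{J_+}+O(\zeta^{-1}).
\]
For this determination, (\ref{toda}) gives
\[
\pi_1=-\zeta J_++O(1),\quad \pi_2\to-s,\quad z_1\to0,\quad
z_2=-\frac{\rho}{\zeta J_+^2}+O(\zeta^{-2}).
\]
One root of (\ref{Tpol}), say $s_1$, therefore tends to $-s$, and (\ref{gk}) gives
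$g_1\to\rho(s+j)/J_+=g$. Since $F$ is even in $s$, the function $\tilde K$ tends to $F(s,g;H)$,
which equals $K$ by Step 1.

The difference $\tilde K-K$ is constant along trajectories, and these cross $\Sigma$
transversally. It thus vanishes on an open set. It is a rational function on the double cover
(\ref{mugyro}) of the leaf, and this cover is irreducible because $E^2-4z_1\zeta^2$ is not a
square. Hence $\tilde K=K$ identically, for both signs of $\mu$.

\medskip

\textbf{Hamiltonian 1:6:1}.
We compute $\tilde K=(F_1+F_2)/2$. By (\ref{wsum}), the mean of the two values of $(H-w_k/2)^2$
is $\chi^2/\mu^2+4\mu^2\tilde R$. By (\ref{tilde}) and (\ref{ab}), the mean of
$a_k^2\pm b_k-\omega/2$ is $\varphi_\pm^2+N\pm(\mu\mp\Delta)/\varphi_\mp$, and
\[
4\tilde R=\varphi_+^2+\varphi_-^2+6N+2\omega
+\frac{2(\mu-\Delta)}{\varphi_-}-\frac{2(\mu+\Delta)}{\varphi_+}.
\]
Collecting terms with the notation (\ref{Bpm}),
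\[
\tilde K=(B_+-B_-)^2+4N(2\mu^2-\kappa_1^2-\kappa_2^2)+2\omega\mu^2
+\frac{2\mu}{N}\big[(\mu-\Delta)B_+-(\mu+\Delta)B_-\big].
\]
Now $B_+-B_-=2(XL-\kappa_2Y)$ and $\mu(B_++B_-)=2(\mu^2Y-\kappa_2XL)$. The identities
$XL-Y\Delta=-Np_Y$ and $X\Delta-YL=-Np_X$ reduce the last term to
\[
-4\mu^2p_Y-4\kappa_2\Big(Lp_X-\frac{\kappa_1^2Y}{X^2}\Big).
\]
Using $Q_2^2=2N+X^2+\omega/2-p_Y$ and $P_1=p_X+2XY$, we find
\[
\tilde K=4Q_2^2\mu^2-4\kappa_2LP_1+\frac{4\kappa_1^2\kappa_2Y}{X^2}+4\kappa_2^2X^2 .
\]
The same expression results from inserting $G$, as given by (\ref{HG}), and
$P_2=2Q_2Y-\kappa_2/Q_2$ in the integral $K$ of (\ref{H161}).

\section{The Hamiltonian 1:12:16}
\label{app11216}

The separability of this case is not new \cite{Sot17}. We record formulas for it, so that the
three cases left open in \cite{CMV2} are all covered here. The Hamiltonian is
\[
H=\frac{p_1^2+p_2^2}{2}+\frac\omega8(4q_1^2+q_2^2)-\frac{16q_1^4+12q_1^2q_2^2+q_2^4}{32}
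-\frac{\kappa_1^2}{2q_1^2}-\frac{2\kappa_2^2}{q_2^2}.
\]
Put
\begin{gather*}
R=\frac{q_2^2}{4},\quad u=\frac{p_1}{q_1}-\frac{\kappa_1}{q_1^2},\quad
c=\frac{2p_2}{q_2}-u,\quad c_\pm=c\pm\frac{\kappa_2}{R},\quad z_0=u^2-q_1^2-2R+\omega,\\
m=\frac R2(z_0-c_+c_-),\quad n=R(\kappa_1c-m),\quad \epsilon=\frac{\kappa_1R}{m},\quad
f_\pm=R-\epsilon c_\pm,\\
A=u+\epsilon,\qquad B=Rc+\kappa_1-\epsilon z_0,\qquad
U(z)=z^2-(A^2+\omega-z_0)z+f_+f_- .
\end{gather*}
Then $2H=(q_1^2+R)z_0+R^2+Rc_+c_-+2u(Rc+\kappa_1)$. Let
$K=q_1^2m^2+\kappa_1q_2p_2m+\kappa_1^2R^2$. Comparing coefficients, with the help of
$\epsilon(z_0-c_+c_-)=2\kappa_1$, gives
\begin{gather*}
z^3-\omega z^2+2Hz+\kappa_1^2+\kappa_2^2+2(mz+n)-(Az+B)^2=(z-z_0)\,U(z),\\
(mz+n)^2-Kz-\kappa_1^2\kappa_2^2=m^2\,U(z).
\end{gather*}
The roots $z_1,z_2$ of $U$ and the values $y_k=Az_k+B$ therefore satisfy
\[
\big(y^2-z^3+\omega z^2-2Hz-\kappa_1^2-\kappa_2^2\big)^2=4\big(Kz+\kappa_1^2\kappa_2^2\big).
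\]
This has the form (\ref{sep}), the difference $\partial_HF_1-\partial_HF_2$ being
$-2m(z_1-z_2)$. Finally, $B=c_\mp f_\pm\pm\kappa_2-\kappa_1$, so that
\[
\sum_k\frac{y_k\,\D z_k}{2z_k}
\simeq\frac{z_0}{2}\,\D A+\frac{c_-\D f_++c_+\D f_-}{2}
\simeq\frac{z_0}{2}\,\D u+c\,\D R+\frac{z_0-c_+c_-}{2}\,\D\epsilon .
\]
The last term is closed, and the first two are $\simeq p_1\D q_1+p_2\D q_2$. The coordinates
$\frac12\log z_k$ and the momenta $y_k$ are thus canonical.

\end{document}
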